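\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Homeomorphisms of density topologies and invariance of dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove invariance of dimension for the Lebesgue density topology: if $\R^n$ and $\R^m$ are homeomorphic in their density topologies, then $n=m$. It is enough that they have homeomorphic non-discrete subspaces, measurable or not. Behind this is a rigidity theorem. Outside a null set, the domain of a homeomorphism for the density topology is a countable union of pieces on which the map is bi-Lipschitz. We prove a version of this for finite products of Ahlfors regular spaces, with densities computed along products of balls, and we show that on each piece the map respects the factors. As a result, we classify the ordinary, strong and intermediate density topologies on Euclidean spaces. We also find that a Carnot group is determined by its density topology, and that rectifiability of an Ahlfors regular space of dimension $n$ is a topological property of its density topology.
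\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}

A measurable subset of $\R^n$ is open in the \emph{density topology} if it has Lebesgue density one at each of its points. This topology goes back to Haupt and Pauc \cite{haupt-pauc} and to Goffman and Waterman \cite{goffman-waterman}. Its continuous real functions are the approximately continuous functions. It is a standard tool in real analysis \cite{LMZ} \cite{CLO} and a source of examples in general topology \cite{tall}. We write $\D(n)$ for the resulting space. If densities are computed along arbitrary rectangles parallel to the axes, we get the \emph{strong density topology} \cite{GNN}. Both are special cases of the space
\begin{equation*}
\D(n_1,\dots,n_k),
\end{equation*}
which is $\R^{n_1}\times\dots\times\R^{n_k}$ with densities computed along products of $k$ balls with independent radii.

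In this article we determine when two of these spaces are homeomorphic. The basic case is the analogue of Brouwer's invariance of dimension: can $\D(n)$ and $\D(m)$ be homeomorphic for $n<m$? For $n=1$ they cannot. Removing a point disconnects $\D(1)$, whereas a connected Euclidean open set stays connected in the density topology \cite{GNN}. For $2\leq n<m$ we know of no earlier answer, nor of a place where the question was first put in print.

The usual proofs of Brouwer's theorem do not carry over. In $\D(n)$ all paths are constant and all open sets have discrete boundary. Moreover, no open set has sheaf cohomology above degree one, so for $n\geq3$ removing a point creates no class in degree $n-1$.

We will show that nevertheless $\D(n_1,\dots,n_k)$ and $\D(m_1,\dots,m_l)$ are homeomorphic only if the two tuples agree up to order. If the tuples differ, then the only subspaces that the two spaces have in common, up to homeomorphism, are the discrete ones (Corollary \ref{cor:euclidean}). For example, a Cantor set of positive measure in $\D(n)$ already determines $n$. We also show that there is no continuous injection $\D(n)\to\D(m)$ for $n>m$ (Theorem \ref{thm:injection}).

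The classification comes from a description of the homeomorphisms themselves (Theorem \ref{thm:rigidity}). After removing a null set and cutting the domain into countably many pieces, each homeomorphism becomes a product of bi-Lipschitz maps followed by a permutation of the factors. For measurable injections the converse holds as well, again after removing a null set.

The closest earlier work concerns maps that preserve density points and are already known to be continuous in the Euclidean sense. Bruckner \cite{bruckner} studied such homeomorphisms of an interval. Gehring and Kelly \cite{gehring-kelly} showed that quasiconformal maps preserve density points, and related quasiconformality to a uniform version of this property. Buczolich \cite{buczolich} showed that bi-Lipschitz maps between measurable subsets of $\R^n$ preserve density points, and our description can be read as a converse to his theorem. Continuous maps for the density topologies on the line and the plane are studied in \cite{CLO} \cite{ciesielski-wilczynski}. Here we assume no Euclidean continuity, no uniform estimate and no relation between the two dimensions.

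The proofs work for all Ahlfors regular metric spaces, with bi-Lipschitz maps replaced by bi-H\"older maps of the appropriate exponent. In this way we also classify the density topologies of Carnot groups, and we obtain a topological criterion for rectifiability. Another consequence is that the interval and the Cantor space, which are isomorphic as measure spaces, have density topologies that remain different after removing null sets.

\subsection{Outline of the article}

In Section 2, we define the density topology on a product of Ahlfors regular spaces and recall its basic properties. We also explain why the classical invariants do not see the dimension.

In Section 3, we show that continuity at one point gives an estimate that is uniform over all small scales. This is already enough to rule out continuous injections that lower the dimension.

In Section 4, we prove the rigidity theorem. The main step is to show that a homeomorphism preserves, piecewise and up to a constant, the volume of the smallest box around two points.

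In Section 5, we pass from pieces to global maps for self-similar spaces, and we work out the examples.

Appendix A contains the classical proof of the density theorem, in the generality that we need.

\section{Density topologies}

\subsection{Regular spaces and boxes}

A \emph{regular space of dimension $s>0$} is a nonempty complete separable metric space with a Borel measure $\mu$, for which there is a constant $C_0$ such that the closed balls satisfy
\begin{equation*}
C_0^{-1}r^s\leq\mu(B(x,r))\leq C_0r^s\qquad\text{for all $x$ and }0<r\leq1.
\end{equation*}
In particular, points have measure zero. A \emph{box space} is a product $X=X_1\times\dots\times X_k$ of regular spaces, with $k\geq1$, where the factors are part of the data. We give it the maximum metric and the completed product measure. Throughout, $X$ is a box space with factors of dimensions $s_1,\dots,s_k$, and $Y=Y_1\times\dots\times Y_l$ is a box space with factors of dimensions $t_1,\dots,t_l$. We use the same $C_0$ for all factors.

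We write $|E|$ for the \emph{outer} measure of an arbitrary set $E$. Outer measure is continuous along increasing sequences of sets. Each $E$ has a \emph{hull}, which is a Borel set $\widehat E\supseteq E$ with $|\widehat E\cap S|=|E\cap S|$ for all measurable $S$.

The \emph{box} with center $x$ and radii $r=(r_1,\dots,r_k)\in(0,1]^k$ is
\begin{equation*}
R(x,r)=B(x_1,r_1)\times\dots\times B(x_k,r_k).
\end{equation*}
The notation $R\to x$ means that $R$ is a box with center $x$ and that all its radii tend to zero. We also put
\begin{equation*}
\delta(x,x')=\prod_{i=1}^k d(x_i,x_i')^{s_i}.
\end{equation*}
For $k=1$ this is, up to constants and at small scales, the measure distance of Mac\'ias and Segovia \cite{macias-segovia}. In general, $\delta(x,x')=0$ if and only if $x$ and $x'$ have a coordinate in common.

\begin{lemma}\label{lmm:overlap}
For each $\eta>0$ there is a constant $C$, depending only on $\eta$ and $X$, with the following property. If $P=R(x,p)$ and $Q=R(x',q)$ are boxes with $|P\cap Q|\geq\eta|P|$, then $p_i\leq Cq_i$ for all $i$, and $\delta(x,x')\leq C|Q|$.
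\end{lemma}
\begin{proof}
Write $P_i$ and $Q_i$ for the factors. The quotient $|P\cap Q|/|P|$ is the product of the numbers $|P_i\cap Q_i|/|P_i|\leq1$, so each of them is at least $\eta$. It follows that $|Q_i|\geq\eta|P_i|$, and so $p_i\leq(C_0^2/\eta)^{1/s_i}q_i$. Because $P_i$ meets $Q_i$, we have $d(x_i,x_i')\leq p_i+q_i$. This gives the second estimate.
\end{proof}

\subsection{Thin sets and open sets}

For an arbitrary set $E\subseteq X$, we say that $E$ is \emph{thin at $x$} if $|E\cap R|/|R|\to0$ as $R\to x$. We say that $x$ is a \emph{density point} of $E$ if this quotient tends to $1$. Neither notion changes if we replace $E$ by its hull or modify it by a null set. For measurable $E$, a point is a density point of $E$ if and only if the complement of $E$ is thin there.

\begin{theorem}[Density theorem]\label{thm:density}
For every $E\subseteq X$, the points of $E$ that are not density points of $E$ form a null set.
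\end{theorem}

For Euclidean spaces this is due to Lebesgue in the ordinary case and to Saks in the strong case \cite{saks} \cite{JMZ}. A proof is given in Appendix \ref{app:density}.

\begin{definition}
A set $U\subseteq X$ is open in the \emph{density topology} if $X-U$ is thin at each point of $U$. We write $\D(X)$ for the resulting space, and $\D(n_1,\dots,n_k)$ if $X_i=\R^{n_i}$.
\end{definition}

It is immediate that this is a topology, finer than the metric topology, and that null sets are closed. From now on, topological words refer to the density topology unless we add the word ``metrically''. An \emph{embedding} is a homeomorphism onto a subspace.

\begin{lemma}\label{lmm:basic}
Let $X$ be a box space.
\begin{enumerate}
\item A set is measurable if and only if it is the union of an open set and a null set.
\item A point $x\notin E$ lies outside the closure of $E$ if and only if $E$ is thin at $x$.
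\item A set is null if and only if it is discrete.
\item An injective map $f:A\to Y$, with $A\subseteq X$, is continuous if and only if for all $x\in A$ and $E\subseteq A$ such that $f(E)$ is thin at $f(x)$, the set $E$ is thin at $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $U$ be open with complement $F$. Then $\widehat F$ is thin at each point of $U$, so $U\cap\widehat F$ is null by Theorem \ref{thm:density}. Hence $U=(X-\widehat F)\cup(U\cap\widehat F)$ is measurable. Conversely, if $S$ is measurable, then the density points of $S$ that lie in $S$ form an open set, which differs from $S$ by a null set.

(2) Suppose that $E$ is thin at $x$. Take an open subset $V$ of full measure in $X-\widehat E$. Then $V\cup\{x\}$ is open and disjoint from $E$. The other direction follows from the definition.

(3) A null set is thin at every point, so it is discrete by (2). A set $E$ that is not null contains a density point of $E$, and by (2) this point is not isolated in $E$.

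(4) Since points are null, we can assume $x\notin E$. By (2), the condition then says that $f$ maps the closure of $E$ in $A$ into the closure of $f(E)$.
\end{proof}

By (1), our definition agrees with the usual one. The strong density topology on $\R^n$ is that of $\D(1,\dots,1)$. Indeed, a rectangle containing $x$ lies in a rectangle with center $x$ whose sides are at most twice as long.

\begin{lemma}\label{lmm:no-holes}
Let $a$ be a density point of a subset $S$ of a regular space. Then $\dist(z,S)=o(d(z,a))$ as $d(z,a)\to0$.
\end{lemma}
\begin{proof}
Put $r=d(z,a)\leq\frac12$ and fix $0<\varepsilon<1$. If $B(z,\varepsilon r)$ misses $S$, then $S$ misses a measurable part of $B(a,2r)$ of proportion at least $C_0^{-2}(\varepsilon/2)^s$. This is impossible for small $r$.
\end{proof}

\subsection{Embeddings and measure}

We say that a map $f:A\to Y$ has a property \emph{piecewise} if $A$ is the union of a null set and countably many sets $K$ such that each restriction $f|_K$ has this property. The pieces $K$ do not have to be measurable or disjoint. All properties that we consider pass to restrictions, so finitely many of them can be arranged at once.

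A restriction of an embedding is again an embedding. Further, by Lemma \ref{lmm:basic}(3), an embedding $f$ and its inverse $f^{-1}:f(A)\to X$ both preserve null sets. So a decomposition into pieces for $f^{-1}$ gives one for $f$.

\begin{lemma}\label{lmm:jacobian}
Let $A\subseteq X$ be arbitrary and let $f:A\to Y$ be an embedding. Then piecewise there is a constant $\Lambda$ such that $|f(E)|\leq\Lambda|E|$ for all subsets $E$ of the piece.
\end{lemma}
\begin{proof}
Call a subset of $A$ relatively measurable if it is the intersection of $A$ with a measurable set. Outer measure restricts to a $\sigma$-finite measure on these sets, and the same holds for $f(A)$. By Lemma \ref{lmm:basic}, the relatively measurable sets are the unions of a relatively open set and a discrete set. So $f$ preserves them in both directions, just like the null sets.

The Radon--Nikodym theorem now gives a relatively measurable function $J:A\to[0,\infty)$ with $|f(H)|=\int_HJ$ for all relatively measurable $H$. Take the pieces $K=\{J\leq\Lambda\}$ for $\Lambda=1,2,\dots$. For $E\subseteq K$ we find
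\begin{equation*}
|f(E)|\leq|f(K\cap\widehat E)|\leq\Lambda|K\cap\widehat E|=\Lambda|E|.\qedhere
\end{equation*}
\end{proof}

\subsection{The classical invariants}

The next proposition is not needed later. It shows that singular homology, separation by boundaries and the cohomology of punctured open sets all behave as in dimension at most one.

\begin{proposition}
Let $U$ be an open subset of $\D(X)$. Then all compact subsets of $U$ are finite, the boundary of $U$ is discrete, and $\HH^q(U,F)=0$ for every abelian sheaf $F$ on $U$ and every $q\geq2$.
\end{proposition}
\begin{proof}
Countable sets are closed and discrete, which gives the first claim. By Lemma \ref{lmm:basic}(1), almost every point of $X-U$ is an interior point of $X-U$, which gives the second.

For the third claim, note that being null is a local property, by Lemma \ref{lmm:basic}(3). If all sections of a sheaf have null support, then they extend by zero, so the sheaf is flabby. For $V\subseteq U$ open, let $G(V)$ be the colimit of the groups $F(V-N)$ over all null sets $N$. This is a separated presheaf. To glue compatible sections along a cover of $V$, take a maximal family of disjoint nonempty open sets subordinate to the cover. This family is countable and covers almost all of $V$, and the restrictions of the given sections to its members define the required element of $G(V)$. So $G$ is a sheaf. It is flabby, because $V$ and the interior of $U-V$ cover almost all of $U$.

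The sections of the kernel and cokernel of $F\to G$ have null support. With $I$ the image, we conclude that $\HH^q(U,F)\cong\HH^q(U,I)\cong\HH^{q-1}(U,G/I)=0$ for $q\geq2$.
\end{proof}

\section{Continuity at a single point}

\subsection{A uniform estimate}

For $x\in X$ and $E\subseteq X$, we define the \emph{maximal density}
\begin{equation*}
M_x(E)=\sup_R\frac{|E\cap R|}{|R|},
\end{equation*}
where $R$ runs over the boxes with center $x$. Continuity is a qualitative condition, but a gliding hump argument turns it into an estimate.

\begin{proposition}\label{prop:uniform}
Let $A\subseteq X$ and let $f:A\to Y$ be injective and continuous. For each $x\in A$ and $\varepsilon>0$ there is an $\eta\in(0,1]$ such that, for all $E\subseteq A\cap B(x,\eta)$,
\begin{equation*}
M_x(E)>\varepsilon\quad\Longrightarrow\quad M_{f(x)}(f(E))>\eta.
\end{equation*}
The same then holds for every smaller $\eta>0$.
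\end{proposition}
\begin{proof}
Put $y=f(x)$. If there is no such $\eta$, then for each $j\geq1$ we find a set $E_j\subseteq A\cap B(x,2^{-j})$ and a box $R_j$ with center $x$ such that
\begin{equation*}
|E_j\cap R_j|>\varepsilon|R_j|\qquad\text{and}\qquad M_y(f(E_j))\leq2^{-j}.
\end{equation*}
The ball $B(x,2^{-j})$ is a box, so $R_j\to x$ by Lemma \ref{lmm:overlap}. As $N\to\infty$, the sets $\{z\in E_j:d(f(z),y)>1/N\}$ increase to $E_j-\{x\}$. After replacing $E_j$ by one of them, both inequalities still hold and $f(E_j)$ has positive distance from $y$.

Let $E=\bigcup_jE_j$. For each $j_0$, all sufficiently small boxes $P$ with center $y$ miss $f(E_1),\dots,f(E_{j_0})$, and so satisfy
\begin{equation*}
|f(E)\cap P|\leq\sum_{j>j_0}2^{-j}|P|=2^{-j_0}|P|.
\end{equation*}
This means that $f(E)$ is thin at $y$. But the boxes $R_j$ show that $E$ is not thin at $x$, which contradicts Lemma \ref{lmm:basic}(4).
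\end{proof}

\subsection{Continuous injections}

As a first application, we get a direct proof of invariance of dimension for the ordinary density topology.

\begin{theorem}\label{thm:injection}
Let $A\subseteq\D(n)$ be a measurable set of positive measure. If there is a continuous injection $f:A\to\D(m)$, then $n\leq m$.
\end{theorem}
\begin{proof}
The map $f$ is measurable by Lemma \ref{lmm:basic}(1). By Lusin's theorem we can assume that $A$ is metrically compact and that $f$ is metrically continuous. Then $E\mapsto|f(E)|$ is a finite Borel measure on $A$. Using its Lebesgue decomposition, we replace $A$ by a Borel subset of positive measure such that $|f(E)|\leq\Lambda|E|$ for some $\Lambda$ and all $E\subseteq A$. Put $\alpha=n/m$ and $\varepsilon=2^{-n-3}$, and let $\omega_n$ be the volume of the unit ball in $\R^n$.

We first find a non-null set on which $f$ is $\alpha$-H\"older. Let $x\in A$ be a density point of $A$. Take $\eta$ as in Proposition \ref{prop:uniform}, so small that also $|B(x,r)-A|\leq\varepsilon\omega_nr^n$ for $r\leq\eta$. For these $r$, consider
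\begin{equation*}
E(x,r)=\{z\in A\cap B(x,r):\|f(z)-f(x)\|>Lr^\alpha\}.
\end{equation*}
A ball with center $f(x)$ that meets $f(E(x,r))$ has volume at least $\omega_mL^mr^n$. So the maximal density of $f(E(x,r))$ at $f(x)$ is at most $\Lambda\omega_n/(\omega_mL^m)$. Choose $L$ so that this is at most $\eta$. Then Proposition \ref{prop:uniform} gives $|E(x,r)|\leq\varepsilon\omega_nr^n$.

We can take $1/\eta$ and $L$ to be integers. So there is a non-null set $K$ of density points of $A$, of diameter at most $\eta/2$, on which the same $\eta$ and $L$ work. For distinct $x,x'\in K$, put $r=2\|x-x'\|$. The ball $B(x,r/2)$ lies in $B(x,r)\cap B(x',r)$ and has volume greater than $4\varepsilon\omega_nr^n$. It therefore contains a point of $A$ outside $E(x,r)\cup E(x',r)$. With $C=2^{1+\alpha}L$ we get
\begin{equation}\label{eq:holder}
\|f(x)-f(x')\|\leq C\|x-x'\|^\alpha\qquad\text{for }x,x'\in K.
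\end{equation}

Now suppose that $\alpha>1$. Let $K_0$ be the set of points of $K$ that are density points of $K$. Fix $x\in K_0$ and an integer $N\geq1$, and divide the segment from $x$ to a point $x'\in K$ into $N$ equal parts. If $x'$ is close enough to $x$, then by Lemma \ref{lmm:no-holes} we can move each interior division point into $K$ over a distance of at most $\|x-x'\|/N$. Applying \eqref{eq:holder} to each step gives
\begin{equation*}
\|f(x)-f(x')\|\leq3^\alpha CN^{1-\alpha}\|x-x'\|^\alpha.
\end{equation*}
So for any $\gamma>0$, the set $K_0$ is the increasing union of the sets
\begin{equation*}
K_j=\{x\in K_0:\|f(x)-f(x')\|\leq\gamma\|x-x'\|^\alpha\text{ for all }x'\in K\cap B(x,1/j)\}.
\end{equation*}
Cover $K$ by $O(j^n)$ sets of diameter at most $1/j$. We see that $f(K_j)$ is covered by $O(j^n)$ balls of radius $\gamma j^{-\alpha}$. Hence $|f(K_j)|\leq C'\gamma^m$, with $C'$ independent of $j$ and $\gamma$. It follows that $f(K_0)$ is null, and so discrete. Because $f$ is continuous and injective, $K_0$ is discrete as well. Then $K$ is null, a contradiction.
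\end{proof}

\begin{remark}
The passage from one-point estimates to \eqref{eq:holder} is the standard one from the theory of approximate differentiability \cite[3.1.8]{federer}. The conclusion of the theorem cannot be improved to $n=m$. The Hilbert curve $[0,1]\to[0,1]^2$ is $\frac12$-H\"older and measure preserving, so it pulls back thin sets to thin sets, and it is injective outside a null set. Compare \cite{maly}.
\end{remark}

\section{The structure of embeddings}

\subsection{Split maps}

\begin{definition}
Let $S$ be a subset of a regular space of dimension $s$. A map $g$ from $S$ to a regular space of dimension $t$ is a \emph{snowflake map} if there is a constant $L$ with
\begin{equation*}
L^{-1}d(a,b)^s\leq d(g(a),g(b))^t\leq L\,d(a,b)^s\qquad\text{for all }a,b\in S.
\end{equation*}
A map $f:K\to Y$, with $K\subseteq X$, is \emph{split} if $k=l$ and there are a permutation $\sigma$ and snowflake maps $g_i:S_i\to Y_{\sigma(i)}$, with $S_i\subseteq X_i$, such that $K\subseteq\prod_iS_i$ and
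\begin{equation*}
f(x)_{\sigma(i)}=g_i(x_i)\qquad\text{for all }x\in K\text{ and all }i.
\end{equation*}
\end{definition}

For $s=t$, the snowflake maps are the bi-Lipschitz maps. By completeness, a snowflake map extends to a snowflake map between metrically closed sets. The inverse of a split map is again split.

\begin{proposition}\label{prop:split-embedding}
Split maps are embeddings.
\end{proposition}
\begin{proof}
First let $g:S\to Y_j$ be a snowflake map. Take $E\subseteq S$ and a metrically open set $U\supseteq E$. The $5r$-covering lemma \cite[Theorem 1.2]{heinonen} gives disjoint balls $B(a_\nu,r_\nu)\subseteq U$, with $a_\nu\in E$ and radii as small as we like, such that the balls $B(a_\nu,5r_\nu)$ cover $E$. The image of $S\cap B(a_\nu,5r_\nu)$ lies in a ball of measure at most $C_0L(5r_\nu)^s$. Summing over $\nu$ and taking the infimum over $U$ gives $|g(E)|\leq C|E|$.

Now let $f$ be split. We can assume that its domain is $\prod_iS_i$, with each $S_i$ metrically closed, and that $\sigma$ is the identity. Each Borel measure $E\mapsto|g_i(E)|$ has bounded density with respect to the measure on $S_i$. The same then holds for their product, so $|f(E)|\leq C|E|$ for all $E$.

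If $P=R(f(x),p)$ is a small box, then $f^{-1}(P)$ lies in the box $R=R(x,r)$ with $r_i^{s_i}=Lp_i^{t_i}$, and $|R|\leq C|P|$. As a result,
\begin{equation*}
\frac{|f(E)\cap P|}{|P|}\leq C'\,\frac{|E\cap R|}{|R|}.
\end{equation*}
So if $E$ is thin at $x$, then $f(E)$ is thin at $f(x)$. The same applies to $f^{-1}$, and we conclude with Lemma \ref{lmm:basic}(4).
\end{proof}

\subsection{Comparing two points}

We need a way to move a lower bound for the maximal density from one point to another. For a box $R=R(x,r)$, we define its \emph{outer part}
\begin{equation*}
R^\circ=\prod_{i=1}^k\big(B(x_i,r_i)-B(x_i,\theta r_i)\big).
\end{equation*}
Here $\theta\in(0,1)$ depends only on $X$, and is chosen so small that $|R^\circ|\geq\frac34|R|$ for every box $R$.

\begin{lemma}\label{lmm:harnack}
There is a constant $c>0$, depending only on $X$, with the following property. If $R=R(x,r)$ is a box with radii at most $\frac12$, then
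\begin{equation*}
M_{x'}(E)\geq c\,M_x(E)\qquad\text{for all }E\subseteq R^\circ\text{ and }x'\in R.
\end{equation*}
\end{lemma}
\begin{proof}
A box with center $x$ that meets $R^\circ$ contains $R(x,\theta r)$. So $M_x(E)\leq|E|/|R(x,\theta r)|$. On the other hand, $E\subseteq R(x',2r)$, so $M_{x'}(E)\geq|E|/|R(x',2r)|$. The two denominators are comparable, by regularity of the factors.
\end{proof}

The next proposition is the main step. We apply Proposition \ref{prop:uniform} three times: to $f$ at one point, to $f^{-1}$ at its image, and to $f$ at a second point.

\begin{proposition}\label{prop:two-points}
Let $A\subseteq X$ be arbitrary and let $f:A\to Y$ be an embedding. Then piecewise there is a constant $L$ such that
\begin{equation}\label{eq:delta}
L^{-1}\delta(x,x')\leq\delta(f(x),f(x'))\leq L\,\delta(x,x')
\end{equation}
for all $x,x'$ in the piece.
\end{proposition}
\begin{proof}
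It is enough to prove the upper bound, because we can then apply it to $f^{-1}$. By Lemma \ref{lmm:jacobian}, we can assume that $|f(E)|\leq\Lambda|E|$ for all $E\subseteq A$.

Let $x\in A$ be a density point of $A$, and put $y=f(x)$. We successively choose four numbers, each the reciprocal of a positive integer:
\begin{itemize}
\item $\eta_1$ as in Proposition \ref{prop:uniform}, for $f$ at $x$ with $\varepsilon=\frac14$;
\item $\eta_2$ as in Proposition \ref{prop:uniform}, for $f^{-1}$ at $y$ with $\varepsilon=\eta_1$;
\item $\eta_3$ as in Proposition \ref{prop:uniform}, for $f$ at $x$ with $\varepsilon=c\eta_2$;
\item $\rho\leq\frac12\min(\eta_1,\eta_3)$ such that $|R\cap f^{-1}(B(y,\eta_2))|\geq\frac34|R|$ for every box $R$ with center $x$ and radii at most $\rho$.
\end{itemize}
The last choice is possible because $x$ is a density point of $A$, while the set $A-f^{-1}(B(y,\eta_2))$ is thin at $x$ by continuity. We can now divide almost all of $A$ into countably many sets $K$, such that the four numbers are constant on $K$ and $K$ has diameter at most $\rho$.

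Take $x,x'\in K$, with images $y$ and $y'$. Let $R=R(x,r)$ be any box with $d(x_i,x_i')\leq r_i\leq\rho$ for all $i$, and put
\begin{equation*}
E=R^\circ\cap f^{-1}(B(y,\eta_2)).
\end{equation*}
Then $E\subseteq A\cap B(x,\eta_1)$ and $|E|\geq\frac12|R|$. By the choice of $\eta_1$, there is a box $P$ with center $y$ such that the set $F=f(E)\cap P$ satisfies $|F|>\eta_1|P|$. In particular,
\begin{equation}\label{eq:P-small}
|P|\leq\eta_1^{-1}|f(E)|\leq\eta_1^{-1}\Lambda|R|.
\end{equation}

Next, we have $F\subseteq f(A)\cap B(y,\eta_2)$ and $M_y(F)>\eta_1$. By the choice of $\eta_2$, the set $E'=f^{-1}(F)$ satisfies $M_x(E')>\eta_2$. Because $E'\subseteq R^\circ$ and $x'\in R$, Lemma \ref{lmm:harnack} gives $M_{x'}(E')>c\eta_2$.

Finally, $E'\subseteq A\cap B(x',2\rho)\subseteq A\cap B(x',\eta_3)$. By the choice of $\eta_3$ at the point $x'$, there is a box $P'$ with center $y'$ such that $|F\cap P'|>\eta_3|P'|$. Since $F\subseteq P$, we find
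\begin{equation*}
|P\cap P'|>\eta_3|P'|.
\end{equation*}
Now Lemma \ref{lmm:overlap}, applied in $Y$, and \eqref{eq:P-small} give
\begin{equation*}
\delta(y,y')\leq C|P|\leq L\prod_{i=1}^kr_i^{s_i},
\end{equation*}
with $C$ and $L$ independent of $x$, $x'$ and $r$. Taking the infimum over $r$ proves the upper bound.
\end{proof}

\subsection{Separating the variables}

For $k=l=1$, the inequalities \eqref{eq:delta} say that $f$ is a snowflake map. In general, they imply that $f$ preserves the relation of having a coordinate in common. We use this to recover the factors.

\begin{proposition}\label{prop:separate}
Let $K\subseteq X$ be metrically compact and of positive measure. Let $f:K\to Y$ be a metrically continuous map that satisfies \eqref{eq:delta} on $K$. Then $k\leq l$. If $k=l$, then $f$ is piecewise split.
\end{proposition}
\begin{proof}
For each $i$, the projection $\pi_i:K\to\pi_i(K)\subseteq X_i$ has a Borel section $\tau_i$, as does every continuous surjection of compact metric spaces \cite[Theorem 18.18]{kechris}. For $x\in K$ we have $\delta(x,\tau_i(x_i))=0$. By \eqref{eq:delta}, there is then an index $j$ with $f(x)_j=f(\tau_i(x_i))_j$. So $K$ is the union of the Borel sets
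\begin{equation*}
K_\sigma=\{x\in K:f(x)_{\sigma(i)}=f(\tau_i(x_i))_{\sigma(i)}\text{ for all }i\},
\end{equation*}
where $\sigma$ runs over the maps $\{1,\dots,k\}\to\{1,\dots,l\}$. Fix a $\sigma$ for which $K_\sigma$ is not null. On $K_\sigma$ we can write $f(x)_{\sigma(i)}=g_i(x_i)$.

We claim that $\sigma$ is injective. If not, we can assume $\sigma(1)=\sigma(2)=j$. By Fubini's theorem there is a point $z\in K_\sigma$ such that the slices
\begin{equation*}
\{x\in K_\sigma:x_1=z_1\}\qquad\text{and}\qquad\{x\in K_\sigma:x_2=z_2\}
\end{equation*}
both have positive measure in the product of the remaining factors. Since points in each factor are null, we can choose $x$ in the first slice with $x_2\neq z_2$, and then $x'$ in the second slice with $x_i'\neq x_i$ for all $i\neq2$. Now $\delta(x,x')>0$, but $f(x)_j=f(z)_j=f(x')_j$. This contradicts \eqref{eq:delta}. So $\sigma$ is injective and $k\leq l$.

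Suppose that $k=l$. For $k=1$ there is nothing left to prove, so let $k\geq2$. After renumbering the factors of $Y$, we can assume that $\sigma$ is the identity. For $x,x'\in K_\sigma$ without a common coordinate, we then have
\begin{equation}\label{eq:ratios}
L^{-1}\leq\prod_{i=1}^k\frac{d(g_i(x_i),g_i(x_i'))^{t_i}}{d(x_i,x_i')^{s_i}}\leq L.
\end{equation}
Write $X=X_1\times X'$. For $u,v\in X'$ without a common coordinate, put
\begin{equation*}
S_{u,v}=\{a\in X_1:(a,u)\in K_\sigma\text{ and }(a,v)\in K_\sigma\}.
\end{equation*}
For distinct $a,b\in S_{u,v}$, apply \eqref{eq:ratios} to $(a,u)$ and $(b,v)$. The product of the factors with $i\geq2$ is nonzero and does not depend on $a$ and $b$. So $g_1$ is a snowflake map on $S_{u,v}$.

Among the countable unions of sets $S_{u,v}$, choose a union $S$ of maximal measure. This is possible because $\pi_1(K)$ has finite measure. Then each $S_{u,v}-S$ is null. Let $N=K_\sigma-(S\times X')$, and write $N_a\subseteq X'$ for its slice over $a\in X_1$. Almost all pairs $(u,v)$ have no common coordinate, so by Fubini's theorem
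\begin{equation*}
\int_{X_1}|N_a|^2\,da=\int_{X'}\int_{X'}|S_{u,v}-S|\,du\,dv=0.
\end{equation*}
Hence $N$ is null. In other words, countably many sets on which $g_1$ is a snowflake map contain the first coordinates of almost all points of $K_\sigma$. The same holds for the other coordinates, so $f$ is piecewise split.
\end{proof}

\subsection{The rigidity theorem}

\begin{theorem}\label{thm:rigidity}
Let $X$ and $Y$ be box spaces, with $k$ and $l$ factors respectively. Let $A\subseteq X$ be any set that is not null, and let $f:A\to Y$ be an embedding for the density topologies. Then $k=l$ and $f$ is piecewise split.
\end{theorem}
\begin{proof}
The preimage of a metrically open set is open in $A$, so it is the intersection of $A$ with a measurable set. Thus $f$ is measurable for the trace $\sigma$-algebra on $A$. A measurable map from a subset of a measurable space to a Polish space extends measurably to the whole space \cite[Theorem 12.2]{kechris}. Let $\tilde f:X\to Y$ be such an extension. By Lusin's theorem, almost all of $X$ is covered by countably many metrically compact sets $Z$ on which $\tilde f$ is metrically continuous.

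Let $A_0$ be a piece on which \eqref{eq:delta} holds, as in Proposition \ref{prop:two-points}, and let $K$ be the metric closure of $A_0\cap Z$. Because $\delta$ is metrically continuous, $\tilde f$ satisfies \eqref{eq:delta} on $K$. Countably many of these sets $K$ cover almost all of $A$, so at least one of them has positive measure. Proposition \ref{prop:separate} gives $k\leq l$.

The set $f(A)$ is not null either, so the same argument for $f^{-1}$ gives $l\leq k$. By Proposition \ref{prop:separate} again, $\tilde f$ is piecewise split on each $K$ of positive measure. It follows that $f$ is piecewise split.
\end{proof}

For measurable maps, this description is complete up to null sets.

\begin{corollary}\label{cor:characterization}
Let $A\subseteq X$ be measurable and let $f:A\to Y$ be measurable and injective. Then the following are equivalent:
\begin{enumerate}
\item there is a null set $N$ such that $f$ restricts to an embedding of $A-N$;
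\item $f$ is piecewise split.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem \ref{thm:rigidity} shows that (1) implies (2). Now assume (2). The set on which $f$ agrees with a given split map with metrically closed domain is measurable. So we can take the pieces $K$ to be measurable and disjoint. Their images are disjoint, and they are measurable because split maps with metrically closed domain preserve Borel sets and null sets.

Remove from each $K$ the null set of points $x$ such that $x$ is not a density point of $K$ or $f(x)$ is not a density point of $f(K)$. The remaining pieces and their images are open. By Proposition \ref{prop:split-embedding}, $f$ is a homeomorphism from each piece onto its image, and so it is an embedding on their union.
\end{proof}

\section{Classification in practice}

\subsection{Self-similar spaces}

We call a regular space \emph{self-similar} if its closed balls are metrically compact, its isometry group is transitive, and it has a bijection to itself that multiplies all distances by a constant $\lambda>1$. Two regular spaces are \emph{snowflake equivalent} if there is a bijective snowflake map between them.

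The proof of the following lemma is a standard blow-up at a density point, of the kind used by David and Semmes \cite{david-semmes}.

\begin{lemma}\label{lmm:blow-up}
Let $G$ and $H$ be self-similar spaces of dimensions $s$ and $t$. If there is a snowflake map $g:S\to H$ on a non-null set $S\subseteq G$, then $G$ and $H$ are snowflake equivalent.
\end{lemma}
\begin{proof}
Since $g^{-1}$ preserves null sets, there is a density point $a\in S$ of $S$ such that $b=g(a)$ is a density point of $g(S)$. Take bijective similarities $\varphi_j$ of $G$ fixing $a$, with ratios $\lambda_j\to\infty$. Take bijective similarities $\psi_j$ of $H$ fixing $b$, with ratios $\kappa_j$ such that $\kappa_j^t/\lambda_j^s$ stays between two positive constants. Then the maps
\begin{equation*}
g_j=\psi_jg\varphi_j^{-1}:\varphi_j(S)\longrightarrow\psi_j(g(S))
\end{equation*}
are bijective snowflake maps with a common constant, and $g_j(a)=b$. By Lemma \ref{lmm:no-holes}, every $z\in G$ is a metric limit of points $z_j\in\varphi_j(S)$. Likewise, every $w\in H$ is a metric limit of points $w_j\in\psi_j(g(S))$.

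We take metric limits along a fixed nonprincipal ultrafilter, and define $h(z)=\lim g_j(z_j)$ whenever $z=\lim z_j$. The limit exists because closed balls are metrically compact. The snowflake inequalities show that it does not depend on the choice of the $z_j$, and that $h:G\to H$ is a snowflake map. For $w=\lim w_j$ as above, the points $g_j^{-1}(w_j)$ form a bounded sequence, and its limit is mapped to $w$. So $h$ is bijective.
\end{proof}

\begin{theorem}\label{thm:classification}
Let $X$ and $Y$ be box spaces with self-similar factors. Then the following are equivalent:
\begin{enumerate}
\item $\D(X)$ and $\D(Y)$ are homeomorphic;
\item some non-discrete subspace of $\D(X)$ embeds in $\D(Y)$;
\item $k=l$, and after renumbering each $X_i$ is snowflake equivalent to $Y_i$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2), and (3) implies (1) by Proposition \ref{prop:split-embedding}. Assume (2). By Lemma \ref{lmm:basic}(3) and Theorem \ref{thm:rigidity}, there is a split map on a non-null set $K\subseteq\prod_iS_i$. None of the sets $S_i$ can be null, so Lemma \ref{lmm:blow-up} applies to each factor.
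\end{proof}

\begin{lemma}\label{lmm:segments}
Suppose that two snowflake equivalent regular spaces both contain an isometric copy of a nondegenerate interval. Then they have the same dimension and are bi-Lipschitz equivalent.
\end{lemma}
\begin{proof}
If the dimensions differ, then the equivalence or its inverse is H\"older with an exponent greater than one. Such a map is constant on an interval, which contradicts injectivity.
\end{proof}

\subsection{Example: Euclidean spaces}

The space $\R^n$ is self-similar of dimension $n$. So Theorem \ref{thm:classification} and Lemma \ref{lmm:segments} give the following.

\begin{corollary}[Invariance of dimension]\label{cor:euclidean}
A non-discrete subspace of $\D(n_1,\dots,n_k)$ embeds in $\D(m_1,\dots,m_l)$ if and only if the two tuples agree up to order.
\end{corollary}

In particular, the ordinary density topologies on $\R^n$ for $n\geq1$ and the strong density topologies on $\R^n$ for $n\geq2$ are pairwise non-homeomorphic, and none of them embeds in another.

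\begin{corollary}
Let $A\subseteq\R^n$ be measurable and let $f:A\to\R^n$ be measurable and injective. Then $f$ is an embedding for the ordinary density topology outside some null set if and only if, almost everywhere, $f$ is approximately differentiable with invertible differential.
\end{corollary}
\begin{proof}
By Corollary \ref{cor:characterization} and its proof, the first condition says that $f$ is bi-Lipschitz on countably many measurable sets that cover almost all of $A$. Extending $f$ from each of them to a Lipschitz map and applying Rademacher's theorem at density points gives the second condition. Conversely, a map that is approximately differentiable almost everywhere is piecewise Lipschitz \cite[3.1.8]{federer}. A Lipschitz map is piecewise bi-Lipschitz on the set where its differential is invertible \cite[3.2.2]{federer}.
\end{proof}

\begin{corollary}
The rings of approximately continuous real functions on $\R^n$ and $\R^m$ are isomorphic only if $n=m$.
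\end{corollary}
\begin{proof}
These are the rings of continuous functions on $\D(n)$ and $\D(m)$. Both spaces are completely regular \cite{GNN}. They are realcompact, because they map continuously and injectively to Euclidean spaces \cite[8.18]{gillman-jerison}. By Hewitt's theorem, a realcompact space is determined by its ring of continuous functions \cite[8.3]{gillman-jerison}.
\end{proof}

\subsection{Example: Carnot groups}

A Carnot group, with a Carnot--Carath\'eodory metric and Haar measure, is self-similar and geodesic. Pansu's theorem \cite{pansu} says that two Carnot groups are bi-Lipschitz equivalent if and only if they are isomorphic as graded Lie groups. Together with Theorem \ref{thm:classification} and Lemma \ref{lmm:segments}, this gives:

\begin{corollary}
Two Carnot groups have homeomorphic density topologies if and only if they are isomorphic as graded Lie groups.
\end{corollary}

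\subsection{Example: anisotropic planes}

For $0<\alpha\leq1$, let $P_\alpha$ be the plane with Lebesgue measure and the metric $\max(|x-x'|,|y-y'|^\alpha)$, seen as a box space with one factor. It is self-similar of dimension $1+1/\alpha$, and horizontal lines are isometric to $\R$. So the spaces $\D(P_\alpha)$ are pairwise non-homeomorphic. In this way we get continuum many topological types of translation invariant density topologies for the same measure on the plane.

\subsection{Example: the Cantor space}

Consider $\{0,1\}^{\mathbb N}$ with the fair coin measure, with densities computed along cylinder sets. This is the unit ball in the field of Laurent series $\mathbb F_2((T))$, which is self-similar of dimension one. The field is metrically totally disconnected, so it is not snowflake equivalent to $\R$. Theorem \ref{thm:classification} gives:

\begin{corollary}
No non-null subset of $\R$ is homeomorphic to a subset of $\{0,1\}^{\mathbb N}$, if both carry their density topologies.
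\end{corollary}

\subsection{Example: rectifiable spaces}

A regular space of integer dimension $n$ is called \emph{rectifiable} if almost all of it is covered by countably many Lipschitz images of subsets of $\R^n$. By a theorem of Kirchheim \cite{kirchheim}, it is equivalent to ask for bi-Lipschitz images.

\begin{corollary}
A regular space $X$ of dimension $n$ is rectifiable if and only if $\D(X)$ is the union of a discrete subspace and countably many subspaces that embed in $\D(n)$.
\end{corollary}
\begin{proof}
The discrete subspaces are the null sets, and the split maps from subsets of $X$ to $\R^n$ are the bi-Lipschitz maps. So the two directions follow from Proposition \ref{prop:split-embedding} and Theorem \ref{thm:rigidity}.
\end{proof}

\appendix

\section{The density theorem for products}\label{app:density}

We prove Theorem \ref{thm:density} by iterating maximal operators, following Jessen, Marcinkiewicz and Zygmund \cite{JMZ}. By passing to a hull and using $\sigma$-finiteness, we can assume that $E$ is a Borel set of finite measure.

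For a Borel function $u\geq0$ on $X$, let $T_iu(x)$ be the supremum of the averages of $u$ in the $i$th variable over the balls $B(x_i,2^{-j})$ with $j\geq3$. On the factor $X_i$, the $5r$-covering lemma gives a weak type $(1,1)$ estimate for this operator, and interpolation shows that it is bounded on $L^2$, as in \cite[Chapter 2]{heinonen}. By Fubini's theorem, $T=T_1\cdots T_k$ is bounded on $L^2(X)$.

A box with center $x$ and radii at most $\frac18$ lies in a concentric box of comparable measure with radii of the form $2^{-j}$, $j\geq3$. So the average of $u$ over the box is at most $C\,Tu(x)$. Now let $h\in L^2(X)$ be metrically continuous, and let $u$ be the absolute value of $1_E-h$. For $x\in E$ we get
\begin{equation*}
\limsup_{R\to x}\frac{|R-E|}{|R|}\leq C\,Tu(x)+u(x).
\end{equation*}
Metrically continuous functions are dense in $L^2(X)$, so the right hand side can be made arbitrarily small in $L^2$. It follows that the left hand side vanishes for almost all $x\in E$.

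\begin{thebibliography}{99}

\bibitem{bruckner} A.~M. Bruckner, \emph{Density-preserving homeomorphisms and a theorem of Maximoff}, Quart. J. Math. Oxford Ser. (2) \textbf{21} (1970), 337--347.

\bibitem{buczolich} Z.~Buczolich, \emph{Density points and bi-Lipschitz functions in $\R^m$}, Proc. Amer. Math. Soc. \textbf{116} (1992), 53--59.

\bibitem{CLO} K.~Ciesielski, L.~Larson and K.~Ostaszewski, \emph{$\mathcal I$-density continuous functions}, Mem. Amer. Math. Soc. \textbf{107} (1994), no.~515.

\bibitem{ciesielski-wilczynski} K.~Ciesielski and W.~Wilczy\'nski, \emph{Density continuous transformations on $\R^2$}, Real Anal. Exchange \textbf{20} (1994/95), 102--118.

\bibitem{david-semmes} G.~David and S.~Semmes, \emph{Fractured fractals and broken dreams}, Oxford University Press, 1997.

\bibitem{federer} H.~Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{gehring-kelly} F.~W. Gehring and J.~C. Kelly, \emph{Quasi-conformal mappings and Lebesgue density}, Discontinuous groups and Riemann surfaces, Ann. of Math. Studies 79, Princeton University Press, 1974, 171--179.

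\bibitem{gillman-jerison} L.~Gillman and M.~Jerison, \emph{Rings of continuous functions}, Van Nostrand, 1960.

\bibitem{GNN} C.~Goffman, C.~J. Neugebauer and T.~Nishiura, \emph{Density topology and approximate continuity}, Duke Math. J. \textbf{28} (1961), 497--505.

\bibitem{goffman-waterman} C.~Goffman and D.~Waterman, \emph{Approximately continuous transformations}, Proc. Amer. Math. Soc. \textbf{12} (1961), 116--121.

\bibitem{haupt-pauc} O.~Haupt and C.~Pauc, \emph{La topologie approximative de Denjoy envisag\'ee comme vraie topologie}, C. R. Acad. Sci. Paris \textbf{234} (1952), 390--392.

\bibitem{heinonen} J.~Heinonen, \emph{Lectures on analysis on metric spaces}, Springer, 2001.

\bibitem{JMZ} B.~Jessen, J.~Marcinkiewicz and A.~Zygmund, \emph{Note on the differentiability of multiple integrals}, Fund. Math. \textbf{25} (1935), 217--234.

\bibitem{kechris} A.~S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

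\bibitem{kirchheim} B.~Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. \textbf{121} (1994), 113--123.

\bibitem{LMZ} J.~Luke\v{s}, J.~Mal\'y and L.~Zaj\'i\v{c}ek, \emph{Fine topology methods in real analysis and potential theory}, Lecture Notes in Math. 1189, Springer, 1986.

\bibitem{macias-segovia} R.~A. Mac\'ias and C.~Segovia, \emph{Lipschitz functions on spaces of homogeneous type}, Adv. Math. \textbf{33} (1979), 257--270.

\bibitem{maly} J.~Mal\'y, \emph{The Peano curve and the density topology}, Real Anal. Exchange \textbf{5} (1979/80), 326--329.

\bibitem{pansu} P.~Pansu, \emph{M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un}, Ann. of Math. (2) \textbf{129} (1989), 1--60.

\bibitem{saks} S.~Saks, \emph{Remark on the differentiability of the Lebesgue indefinite integral}, Fund. Math. \textbf{22} (1934), 257--261.

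\bibitem{tall} F.~D. Tall, \emph{The density topology}, Pacific J. Math. \textbf{62} (1976), 275--284.

\end{thebibliography}

\end{document}
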